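\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ff}[2]{{#1}^{\underline{#2}}}
\DeclareMathOperator{\rank}{rank}

\title{The Koszul--Young Threshold Is Sharp:\\ Lower Bounds for Overcomplete Tensor Decomposition}
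\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kothari, Moitra and Wein used Koszul--Young flattenings to decompose generic $n_1\times n_2\times n_3$ tensors, $n_1\le n_2\le n_3$, up to rank $(1-\epsilon)(n_2+n_3)$. They asked whether nonlinear or non-additive methods can go further. We prove two lower bounds that apply to arbitrary polynomial equations for tensor rank, and both begin at rank $(1+\epsilon)(n_2+n_3)$.

The first is unconditional: every nonzero polynomial vanishing on the tensors of rank $r\ge(1+\epsilon)(n_2+n_3)$ has degree $\Omega_\epsilon(\max\{r^{6/5},r^2/n_1\})$. For $n\times n\times n$ tensors, the least degree of an equation therefore jumps from $O(n)$ at rank $(2-\epsilon)n$ to $\Omega(n^{6/5})$ at rank $(2+\epsilon)n$. For $n_1\times n\times n$ tensors with $n_1$ between a large constant and $\sqrt n$, it jumps from $\Theta(n)$ to $\Theta(n^2/n_1)$.

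The second is a reduction: an algebraic algorithm that passes rank $n_2+n_3$ by a constant factor gives an algorithm that detects a planted subspace below the Hardt--Moitra threshold. If that problem is exponentially hard, then generic rank detection and decomposition take time $2^{\Omega(r/n_1)}$, up to a polynomial factor. Under this assumption the rank reached by Koszul--Young flattenings is optimal among all polynomial-time algebraic algorithms whenever $n_1=o(n_3/\log n_3)$, and generic $n\times n\times n$ tensors are hard at rank $\omega(n\log n)$.
\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

Consider a third-order tensor $T\in\RR^{n_1\times n_2\times n_3}$, where throughout $n_1\le n_2\le n_3$. Its \emph{rank} is the least $r$ for which one can write
\begin{equation}\label{eq:decomp}
T=\sum_{\ell=1}^r a^{(\ell)}\otimes b^{(\ell)}\otimes c^{(\ell)}.
\end{equation}
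The vectors on the right are the \emph{components}. Two algorithmic tasks are attached to~\eqref{eq:decomp}:
\begin{itemize}
\item {\bf Rank detection}: find $r$ from $T$.
\item {\bf Decomposition}: find the $r$ summands from $T$.
\end{itemize}
Computing tensor rank is NP-hard~\cite{Has}, so one asks for algorithms that work for \emph{generic} components, that is, outside the zero set of some nonzero polynomial. The best such algorithm stops just short of rank $n_2+n_3$. This is far below the rank of a typical tensor, which has order $n^2$ in format $n\times n\times n$. The question behind this paper is whether $n_2+n_3$ is a limit of one method or a property of the problem.

We study this question through equations. An \emph{equation for rank $r$} is a nonzero polynomial in the entries of $T$ that vanishes on all tensors of rank at most $r$. A flattening that detects rank supplies equations, namely its minors. More generally, every algebraic algorithm for either task supplies an equation that is about as easy to evaluate as the algorithm is to run (Lemma~\ref{lem:alg}). We show that the equations themselves change at rank $n_2+n_3$.

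\subsection{Prior Work}

\paragraph{Algorithms.}
For generic $n\times n\times n$ tensors, simultaneous diagonalization reaches rank $n$~\cite{Har,LRA}, and Koiran's algorithm reaches $4n/3$~\cite{Koi}. Kothari, Moitra and Wein~\cite{KMW} reach $(2-\epsilon)n$ using the Koszul--Young flattenings of~\cite{LO}. In general they reach $(1-\epsilon)(n_2+n_3)$ when $n_3/n_2$ is bounded and $n_1$ is at least a large constant. For \emph{random} components, analytic methods reach rank $n^{3/2}$ up to logarithmic factors~\cite{MSS}.

\paragraph{Barriers for flattenings.}
A flattening turns $T$ into a matrix $M(T)$ and uses $\rank M(T)$ as a proxy for the rank of $T$. The known barriers concern the \emph{additive} use of a flattening, in which every summand of~\eqref{eq:decomp} contributes its full rank. For linear $M$ on $n\times n\times n$ tensors, a barrier at $8n$ was proved in~\cite{EGOW}, and Lovitz~\cite{Lov} recently brought it down to $2n-1$. In~\cite{KMW} there is a barrier at $n_2+n_3$ for flattenings of Koszul--Young type, and one at $64d^2n$ for flattenings of degree $d$. That paper leaves open non-additive flattenings and methods other than flattenings. Nonlinear flattenings can indeed see things that linear ones cannot~\cite{DM}.

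\paragraph{Arbitrary equations.}
An equation for rank $r$ has degree at least $r+1$ (see~\cite{LM}), and we know of no earlier superlinear bound at rank $O(n)$. In the other direction, Kumar and Volk~\cite{KV} showed by counting dimensions that equations of polynomial degree exist up to rank $\Omega(n^2)$. Equations that also have small circuits are the \emph{algebraic natural proofs} of~\cite{FSV,GKSS}.

\paragraph{Robust subspace recovery.}
Suppose some of $N$ points in $n$ dimensions, the \emph{inliers}, lie in an unknown subspace of dimension $d$. Hardt and Moitra~\cite{HM} find the subspace in polynomial time when the fraction of inliers exceeds $d/n$ and the points are otherwise in general position. They also show that the worst-case problem with fraction $(1-\epsilon)d/n$ is hard under the Small Set Expansion hypothesis. Random instances over finite fields underlie the \emph{learning subspace with noise} assumption in cryptography~\cite{DKL}.

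\subsection{Our Contributions: Degree and Time Lower Bounds}

Let $D(r)$ be the least degree of an equation for rank $r$. In the range covered by~\cite{KMW}, minors of Koszul--Young flattenings give $D(r)=O(r)$. Our first result is that this fails immediately above that range.

\begin{theorem*}[Degree Lower Bound, Informal]
In every format, if $r\ge(1+\epsilon)(n_2+n_3)$ then
\[ D(r)=\Omega_\epsilon\big(\max\{r^{6/5},\,r^2/n_1\}\big). \]
This is tight up to a constant factor when $n_1\le\sqrt r$ and $r$ is at most a small constant times $n_1n_2$.
\end{theorem*}

\noindent The theorem uses no assumption and puts no restriction on the form of the equation. In particular, $(2+o(1))n$ is exactly the largest rank for which $n\times n\times n$ tensors have equations of linear degree. It follows that no flattening with $O(n)$ rows and entries of degree $o(n^{1/5})$ can detect rank $(2+\epsilon)n$, whether or not it is additive.

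Polynomials of large degree can still be easy to compute, so the running time needs a separate argument. Our second result ties it to robust subspace recovery.

\begin{theorem*}[Time Lower Bound, Informal]
Suppose an algebraic algorithm solves generic rank detection or decomposition at rank $r\ge(1+\epsilon)(n_2+n_3)$ in time $s$. Then a circuit of size $\mathrm{poly}(s,r)$ detects a random planted subspace of dimension $d=\Omega_\epsilon(r/n_1)$ in $\KK^n$, for some finite field $\KK$, from $O(n)$ points of which at most a $(1-\epsilon/12)\,d/n$ fraction are inliers.
\end{theorem*}

\noindent We conjecture that this detection problem needs size $2^{\Omega(d)}$ (Conjecture~\ref{conj}). If so, the rank bound of~\cite{KMW} is optimal, including its leading constant, in all formats with $n_1=o(n_3/\log n_3)$. For $n\times n\times n$ tensors, rank $n^{1+\delta}$ then takes time $2^{\Omega(n^\delta)}$. This gives the separation between generic and random components that was suggested in~\cite{KMW}.

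\paragraph{Model of computation.}
An algebraic algorithm performs exact arithmetic and comparisons on real numbers, and may make generic auxiliary choices. It can solve linear systems, compute ranks and intersect subspaces, but it has no instruction for extracting roots. A decomposition is therefore output in terms of the roots of one univariate polynomial (Definition~\ref{def:alg}). The algorithms of~\cite{Har,LRA,Koi,KMW} do compute eigenvalues, but each rests on a matrix whose rank already determines $r$. Our bound for rank detection applies to every method of this kind.

\subsection{Further Discussion}

Both theorems come from one reduction. Suppose $t$ of the summands in~\eqref{eq:decomp} are special, in that the spans of their $b$-vectors and of their $c$-vectors have dimensions adding up to less than $t$. These summands can then absorb part of another term $z\otimes M$: in the limit, they lower the rank of the matrix $M$ by one at no cost. If an equation cannot tell whether such summands are hidden among many generic ones, we can use this saving repeatedly. Whole slices then become nearly free, and the equation vanishes on every tensor, which is absurd. So every equation contains a test for the hidden summands. Such a test is easy when there are at most $n_2+n_3$ summands. Beyond that point we prove that it has high degree, and that it beats the Hardt--Moitra threshold.

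The limiting identity is a form of the ``one-slice speedup'' from fast matrix multiplication, due to Coppersmith and Winograd~\cite{CW} and Strassen~\cite{Str} and recently developed by Alman and Li~\cite{AL}. The iteration is a hybrid argument for polynomials, as in~\cite{KI}. What is new is to apply the speedup to a small hidden set of summands, which makes it reusable.

Two gaps remain for $n\times n\times n$ tensors. At rank $(2+\epsilon)n$ we place $D(r)$ only between $n^{6/5}$ and $n^{3/2}$. Also, the time lower bound in this format is superpolynomial only from rank $\omega(n\log n)$ onward.

\section{Main Results}

\subsection{Preliminaries}

Tensors have entries in an algebraically closed field $\FF$, which is $\CC$ unless we say otherwise. A polynomial $P\ne0$ is an equation for rank $r$ exactly when substituting~\eqref{eq:decomp} into it gives the zero polynomial in the components. So real rank, complex rank and border rank have the same equations. We put $D(r)=\infty$ if there is none.

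Every monomial of an equation for rank $r$ involves more than $r$ distinct variables. Otherwise $P$ would be nonzero on some tensor with at most $r$ nonzero entries. In particular $D(r)>r$.

A \emph{slice term} is a tensor $z\otimes M$, where $z$ is a vector in any one of the three modes and $M$ is a matrix in the other two. Its tensor rank is at most $\rank M$. The \emph{slice rank} of $T$ is the least number of slice terms with sum $T$.

\begin{definition}
For a polynomial $P\ne0$, let $\tau(P)$ be the least slice rank of a tensor $T$ with $P(T)\ne0$.
\end{definition}

\noindent Every equation has $1\le\tau(P)\le n_1$.

\begin{definition}[Deficient Set]
Let $X$ and $Y$ be matrices with $N$ columns each. Write $X_S$ for the submatrix with columns in $S\subseteq[N]$. The set $S$ is \emph{deficient} for $(X,Y)$ if
\[ \rank X_S+\rank Y_S<|S|. \]
A \emph{$t$-test} is a nonzero polynomial $Q(X,Y)$ in the entries of $X\in\FF^{n_2\times N}$ and $Y\in\FF^{n_3\times N}$ that vanishes whenever $(X,Y)$ has a deficient set of size $t$.
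\end{definition}

\noindent If $N\le n_2+n_3$, there is a simple $t$-test of degree $N$ for all $t$. Split $[N]=I\sqcup J$ with $|I|\le n_2$ and $|J|\le n_3$, and multiply a maximal minor of $X_I$ by a maximal minor of $Y_J$.

\subsection{The Reduction}

\begin{theorem}[Equations contain tests]\label{thm:red}
Let $\FF$ have any characteristic, and let $P$ be an equation for rank $r$. Let $1\le t\le N$ satisfy $N+t\cdot\tau(P)\le r$. Then there are a tensor $W$, a mode, and vectors $a_1,\dots,a_N$ in that mode, such that
\begin{equation}\label{eq:Q}
Q(X,Y)=P\Big(W+\sum_{\ell=1}^N a_\ell\otimes x_\ell\otimes y_\ell\Big)
\end{equation}
is a $t$-test. Here the columns $x_\ell,y_\ell$ of $X,Y$ are placed in the other two modes in order, with surplus coordinates discarded. The entries of $W$ and the $a_\ell$ can be taken from any subfield with more than $3\deg P$ elements.
\end{theorem}

\noindent The proof is in Section~\ref{sec:pf-red}. In both applications we have $0<\epsilon\le1$ and $r\ge(1+\epsilon)(n_2+n_3)$, and we take $N=\lceil(1-\epsilon/4)r\rceil$ and $\gamma=\epsilon/3$. Since $(1+\epsilon)(1-\epsilon/4)(1-\epsilon/3)\ge1$, these satisfy
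\begin{equation}\label{eq:param}
n_2+n_3\le(1-\gamma)N,\qquad N\ge 3r/4,\qquad r-N=\lfloor\epsilon r/4\rfloor.
\end{equation}

\subsection{Degree Lower Bounds}

The first step is to show that tests have high degree once $N$ passes $n_2+n_3$.

\begin{theorem}[Degree of tests]\label{thm:test}
Let $0<\gamma<1$, $n_2+n_3\le(1-\gamma)N$ and $100/\gamma^2\le t\le N$. If a $t$-test over $\CC$ has degree at most $D$ in $X$ and at most $D$ in $Y$, then $D\ge\gamma^3Nt/576$.
\end{theorem}

\noindent Combined with $\tau(P)\le n_1$, this handles tensors with few slices. For the remaining formats we show that a polynomial of low degree cannot vanish on all tensors of low slice rank.

\begin{lemma}\label{lem:slice}
Every nonzero polynomial $P$ on $\CC^{n_1\times n_2\times n_3}$ has $\tau(P)\le\frac32(\deg P)^{2/3}$.
\end{lemma}

\begin{theorem}[Degree of equations]\label{thm:deg}
There is an absolute constant $c>0$ such that, for all $n_1\le n_2\le n_3$, all $0<\epsilon\le1$ and all $r\ge(1+\epsilon)(n_2+n_3)$,
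\[ D(r)\ \ge\ c\,\epsilon^4\max\Big\{r^{6/5},\ \frac{r^2}{n_1}\Big\}. \]
\end{theorem}

\noindent These three statements are proved in Section~\ref{sec:pf-deg}. The following upper bounds use known methods, and we verify them in Appendix~\ref{app:upper}.

\begin{proposition}\label{prop:upper}
Let $r\ge1$.
\begin{itemize}
\item[(a)] If $r+1\le(n_2+n_3)\big(1-\frac{1+n_3/n_2}{q}\big)-q$ for a positive integer $q\le n_1$, then $D(r)\le2^qr$.
\item[(b)] If $r\le n_1n_2/50000$, then $D(r)\le201\max\{r^{3/2},r^2/n_1\}$.
\end{itemize}
\end{proposition}

\noindent For fixed $\epsilon$, a large enough constant $C=C(\epsilon)$, and $n\to\infty$, we obtain these values of $D(r)$:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c|c}
format & $r\sim(2-\epsilon)n$ & $r\sim(2+\epsilon)n$\\ \hline
$n_1\times n\times n$ with $C\le n_1\le\sqrt n$ & $\Theta(n)$ & $\Theta(n^2/n_1)$\\
$n\times n\times n$ & $\Theta(n)$ & $\Omega(n^{6/5})$ and $O(n^{3/2})$
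\end{tabular}
\end{center}

\begin{corollary}[Flattenings without additivity]
Let $r$ be as in Theorem~\ref{thm:deg}. Let $M(T)$ be any matrix of polynomials of degree at most $d$, and let $k$ be its largest rank on tensors of rank at most $r$. If $\rank M(T)>k$ for some tensor $T$, then $d(k+1)\ge c\,\epsilon^4\max\{r^{6/5},r^2/n_1\}$.
\end{corollary}

\begin{proof}
Some minor of order $k+1$ is an equation for rank $r$.
\end{proof}

\subsection{Time Lower Bounds}

\subsubsection{Subspace Detection}

\begin{definition}[Subspace Detection]
Let $\KK$ be a finite field, $d<n$ and $t\le N$. The \emph{null} distribution is uniform on $\KK^{n\times N}$. For the \emph{planted} distribution, choose a uniform $d$-dimensional subspace $L\subseteq\KK^n$ and a uniform $t$-set $S\subseteq[N]$. Then draw the columns in $S$ uniformly from $L$ and the others uniformly from $\KK^n$, all independently. A Boolean circuit solves \emph{$(n,N,d,t)$-subspace detection} over $\KK$ if its acceptance probabilities on the two distributions differ by at least $1/2$. Its size includes its input gates.
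\end{definition}

An \emph{arithmetic circuit} builds an integer polynomial from the variables and the constant $1$ by binary gates $+,-,\times$. We put no bound on its degree. The next theorem is unconditional.

\begin{theorem}[Reduction from subspace detection]\label{thm:lsn}
For every $0<\epsilon\le1$ there is a constant $C$ with the following property. Let $P$ be an equation for rank $r\ge(1+\epsilon)(n_2+n_3)$ that has an arithmetic circuit with $s$ gates, and suppose $r\ge C\tau(P)$. Then there are parameters with
\[ N\le Cn,\qquad d\ge\frac{r}{C\,\tau(P)},\qquad \frac tN\le\Big(1-\frac{\epsilon}{12}\Big)\frac dn, \]
and a finite field $\KK$ with $|\KK|\ge2^N$, such that a Boolean circuit of size at most $s^C$ solves $(n,N,d,t)$-subspace detection over $\KK$.
\end{theorem}

\noindent The proof is in Section~\ref{sec:pf-lsn}. Our hardness assumption says that the Hardt--Moitra threshold is also the limit on random instances.

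\begin{conjecture}\label{conj}
For all $\theta<1$ and $C$ there is $\kappa>0$ such that the following holds. If $N\le Cn$, $t/N\le\theta d/n$ and $|\KK|\ge2^N$, then every circuit that solves $(n,N,d,t)$-subspace detection over $\KK$ has size at least $2^{\kappa d}$.
\end{conjecture}

\noindent This is a form of the learning subspace with noise assumption~\cite{DKL}. Our parameters differ from theirs: we allow only linearly many samples, but we go up to the threshold. We do not know how to derive it from a more standard assumption such as learning parity with noise. Besides the worst-case hardness in~\cite{HM}, there are two reasons to believe it. First, in this range a fixed set of at most $n$ columns contains more than $d$ inliers with probability $e^{-\Omega(d)}$, so searching for a dependent set takes exponentially many trials. Second, the kernel of a planted matrix is a random code with a hidden subcode of small support. Finding such a subcode is closely related to decoding interleaved random codes, for which the known general methods in the hard range are exponential~\cite{PHL}.

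\subsubsection{Consequences for Algorithms}

\begin{definition}[Algebraic Algorithm]\label{def:alg}
An \emph{algebraic algorithm} with running time $s$ is a computation tree over $\RR$ of depth $s$. It starts from the constant $1$, the entries of $T$ and auxiliary inputs $y$. It applies $+,-,\times,\div$ and branches on whether a value is negative, zero or positive. It must be correct for generic components and generic $y$, in one of two senses.
\begin{itemize}
\item It \emph{detects rank $r$} if it reaches a leaf labeled $r$ on sums of $r$ rank-1 terms, and a leaf labeled $r+1$ on sums of $r+1$ terms.
\item It \emph{decomposes rank $r$} if, on sums of $r$ terms, it outputs a monic polynomial $\chi$ of degree $r$ and vectors $a,b,c$ of polynomials of degree less than $r$ with
\[ T=\sum_{\chi(\xi)=0}a(\xi)\otimes b(\xi)\otimes c(\xi), \]
where roots are counted with multiplicity. Here we assume $D(r)<\infty$, that is, $r$ is less than the rank of a general complex tensor.
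\end{itemize}
\end{definition}

\noindent By interpolation, every decomposition can be written in this form.

\begin{lemma}\label{lem:alg}
Let $r\ge n_3$. If an algebraic algorithm detects or decomposes rank $r$ in time $s$, then some equation for rank $r$ has an arithmetic circuit with $(rs)^{O(1)}$ gates.
\end{lemma}

\noindent This is a standard generic-path argument, which we give in Section~\ref{sec:pf-alg}.

\begin{theorem}[Hardness beyond $n_2+n_3$]\label{thm:time}
Assume Conjecture~\ref{conj}. For every $0<\epsilon\le1$ there is $\kappa>0$ such that the following hold for all $r\ge(1+\epsilon)(n_2+n_3)$.
\begin{itemize}
\item[(a)] Every arithmetic circuit computing an equation $P$ for rank $r$ has at least $2^{\kappa r/\tau(P)}$ gates.
\item[(b)] Every algebraic algorithm that detects or decomposes rank $r$ takes time at least $2^{\kappa r/n_1}/r$.
\end{itemize}
\end{theorem}

\begin{proof}
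If $r\ge C\tau(P)$, part (a) follows from Theorem~\ref{thm:lsn} and the conjecture. Otherwise it holds for $\kappa\le1/C$, since $\deg P>r\ge2$ forces at least two gates. Part (b) follows from (a), Lemma~\ref{lem:alg} and $\tau(P)\le n_1$, after decreasing $\kappa$.
\end{proof}

\noindent The bound in (b) is superpolynomial in $n_3$ when $r/n_1=\omega(\log n_3)$. Part (a) also says something about $n\times n\times n$ tensors of rank $(2+\epsilon)n$. Under the conjecture, an equation with a polynomial-size circuit must vanish on every tensor of slice rank $o(n/\log n)$. It must then involve $\Omega(n/\log n)$ slices, while the flattenings of~\cite{KMW} involve a constant number.

\subsection{Open Problems}

\begin{itemize}
\item For $n\times n\times n$ tensors and $r\sim(2+\epsilon)n$, is $D(r)=\Theta(n^{3/2})$?
\item Can the time lower bound for $n\times n\times n$ tensors be brought from rank $\omega(n\log n)$ down to $(2+\epsilon)n$? Our reduction pays $t$ summands for each slice, and a hidden set of size $t=O(\log n)$ can be found in polynomial time.
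\item Does Conjecture~\ref{conj} follow from the hardness of decoding random linear codes?
\item Is there a similar jump in degree at rank $n^2$ for $n\times n\times n\times n$ tensors?
\end{itemize}

\section{Proof of the Reduction}\label{sec:pf-red}

\subsection{Absorbing One Unit of Rank}

We begin with the version of the one-slice speedup~\cite{CW,Str,AL} that we need.

\begin{lemma}\label{lem:speed}
Let $X,Y$ have columns $x_1,\dots,x_t$ and $y_1,\dots,y_t$, with $\rank X+\rank Y<t$. Let $\rho\ge t$, let $\rank M\le\rho+1$, and let $a_1,\dots,a_t,z$ be any vectors. Then there is a tensor $T_\eta$, depending polynomially on $\eta\in\FF$, such that
\[ T_0=\sum_{\ell=1}^t a_\ell\otimes x_\ell\otimes y_\ell+z\otimes M, \]
and for each $\eta\ne0$ we have $T_\eta=T'+z\otimes M'$ with $\rank T'\le t$ and $\rank M'\le\rho$.
\end{lemma}

\begin{proof}
Put $k=\rank(XY^\top)\le\rho$, and consider the bilinear form $u^\top v$ on $\ker Y\times\ker X$. Its left kernel is $\ker Y\cap\mathrm{Im}(X^\top)$, which has dimension $\rank X-k$. So the form has rank
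\[ (t-\rank Y)-(\rank X-k)\ \ge\ k+1. \]
Choose $u_1,\dots,u_{k+1}\in\ker Y$ and $v_1,\dots,v_{k+1}\in\ker X$ with $u_i^\top v_j=\delta_{ij}$. Write
\[ M=\sum_{j=1}^{k+1}f_jg_j^\top+M_0,\qquad \rank M_0\le\rho-k, \]
and set $U=\sum_jf_ju_j^\top$ and $V=\sum_jg_jv_j^\top$. Then $UY^\top=0$, $XV^\top=0$ and $UV^\top=M-M_0$. Hence
\begin{equation}\label{eq:prod}
(X+\eta U)(Y+\eta V)^\top=XY^\top+\eta^2(M-M_0).
\end{equation}
Let $x_\ell(\eta)$ and $y_\ell(\eta)$ be the columns of $X+\eta U$ and $Y+\eta V$, and define
\[ T_\eta=\sum_{\ell=1}^t a_\ell\otimes x_\ell(\eta)\otimes y_\ell(\eta)+z\otimes M. \]
For $\eta\ne0$, equation~\eqref{eq:prod} gives
\[ T_\eta=\sum_{\ell=1}^t(a_\ell+\eta^{-2}z)\otimes x_\ell(\eta)\otimes y_\ell(\eta)+z\otimes\big(M_0-\eta^{-2}XY^\top\big). \]
The last matrix has rank at most $(\rho-k)+k=\rho$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:red}}

Let $\tau=\tau(P)$, and take a sum of $\tau$ slice terms on which $P$ is nonzero. Let $i_h$ be the mode of the vector in the $h$th term. For a tuple of integers $\rho=(\rho_1,\dots,\rho_\tau)$ define
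\[ \cV(\rho)=\Big\{T+\sum_{h=1}^\tau z_h\otimes M_h\ :\ \rank T\le N,\ z_h\text{ lies in mode }i_h,\ \rank M_h\le\rho_h\Big\}. \]
Every tensor in $\cV(t,\dots,t)$ has rank at most $N+t\tau\le r$, so $P$ vanishes on this set. When all $\rho_h$ are large, $P$ does not vanish on $\cV(\rho)$. Raise the coordinates one unit at a time. We find a tuple $\rho$ with all coordinates at least $t$, and an index $h$, such that $P$ vanishes on $\cV(\rho)$ but not on $\cV(\rho+e_h)$.

Choose a point of $\cV(\rho+e_h)$ where $P$ is nonzero, and write it as
\[ W+\sum_{\ell=1}^Na_\ell\otimes x^*_\ell\otimes y^*_\ell,\qquad W=\sum_{j=1}^\tau z_j\otimes M_j, \]
with the $a_\ell$ in mode $i_h$. The set $\cV(\rho+e_h)$ is the image of a cubic polynomial map with integer coefficients. So all these data can be chosen over any subfield with more than $3\deg P$ elements. Define $Q$ by~\eqref{eq:Q}. This makes sense because the other two modes have dimensions at most $n_2$ and $n_3$, respectively. By construction $Q\ne0$.

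Now let $S$ be a deficient set of size $t$ for $(X,Y)$. It stays deficient when rows are discarded. Apply Lemma~\ref{lem:speed}, with parameter $\rho_h$, to $\sum_{\ell\in S}a_\ell\otimes x_\ell\otimes y_\ell+z_h\otimes M_h$. For $\eta\ne0$ the tensor
\[ T_\eta+\sum_{\ell\notin S}a_\ell\otimes x_\ell\otimes y_\ell+\sum_{j\ne h}z_j\otimes M_j \]
lies in $\cV(\rho)$. The value of $P$ on it is therefore a polynomial in $\eta$ with infinitely many roots. Its value at $\eta=0$ is $Q(X,Y)$, so $Q(X,Y)=0$. \qed

\section{Proofs for Degree Lower Bounds}\label{sec:pf-deg}

\subsection{Capelli Operators}

For a partition $\lambda$, let $|\lambda|$ be its size and $\ell(\lambda)$ its number of nonzero parts. Write $\ff{u}{m}=u(u-1)\cdots(u-m+1)$. The shifted elementary symmetric functions are $e_0^*=1$ and
\[ e_m^*(\lambda)=\sum_{i_1<\dots<i_m}(\lambda_{i_1}+m-1)(\lambda_{i_2}+m-2)\cdots(\lambda_{i_m}). \]
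We give complex polynomials the Hermitian inner product in which distinct monomials are orthogonal and $\|x^\alpha\|^2=\alpha!$. It is invariant under unitary changes of variables. We use the following classical results; see~\cite{DEP} for (i) and (ii), and~\cite{HU,OO} for (iii).

\begin{fact}\label{fact}
Let $X$ be an $n\times k$ matrix of variables.
\begin{itemize}
\item[(i)] As a $\GL_n\times\GL_k$-module, $\CC[X]=\bigoplus_\lambda\cH_\lambda(X)$, summed over partitions with $\ell(\lambda)\le\min\{n,k\}$. The summands are irreducible and pairwise non-isomorphic, hence orthogonal. The elements of $\cH_\lambda(X)$ are homogeneous of degree $|\lambda|$.
\item[(ii)] The ideal of polynomials vanishing on all matrices of rank at most $d$ is $\bigoplus_{\ell(\lambda)>d}\cH_\lambda(X)$.
\item[(iii)] Let $\partial$ be the matrix of partial derivatives. The Capelli operator
\[ \sum_{I\subseteq[k],\,|I|=m}\ \sum_{J\subseteq[n],\,|J|=m}\det(X_{J,I})\det(\partial_{J,I}) \]
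acts on $\cH_\lambda(X)$ as multiplication by $e^*_m(\lambda)$.
\end{itemize}
\end{fact}

\begin{lemma}\label{lem:estar}
If $\ell(\lambda)\le n$ and $u>n$ is real, then for every $m\ge1$,
\[ \ff{\ell(\lambda)}{m}\ \le\ e_m^*(\lambda)\ \le\ u^m\exp\Big(\frac{|\lambda|}{u-n}\Big). \]
\end{lemma}

\begin{proof}
All terms of $e_m^*(\lambda)$ are nonnegative. Each of the $\binom{\ell(\lambda)}m$ terms that use only nonzero parts is at least $m!$. This gives the lower bound.

For the upper bound we may assume $m\le n$, since otherwise $e_m^*(\lambda)=0$. We use the identity (see also~\cite{OO})
\begin{equation}\label{eq:gf}
\sum_{m=0}^n\frac{e_m^*(\lambda)}{\ff um}=\prod_{i=1}^n\Big(1+\frac{\lambda_i}{u-i+1}\Big).
\end{equation}
To prove it, let $\bar\lambda=(\lambda_2,\dots,\lambda_n)$. Then $e_m^*(\lambda)=e_m^*(\bar\lambda)+(\lambda_1+m-1)e^*_{m-1}(\bar\lambda)$. So the coefficient of $e_m^*(\bar\lambda)$ on the left of~\eqref{eq:gf} is
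\[ \frac1{\ff um}+\frac{\lambda_1+m}{\ff u{m+1}}=\Big(1+\frac{\lambda_1}u\Big)\frac1{\ff{(u-1)}m}, \]
and~\eqref{eq:gf} follows by induction on $n$. Every term on the left of~\eqref{eq:gf} is nonnegative, and $0<\ff um\le u^m$. The right side is at most $\exp(|\lambda|/(u-n))$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:test}}

We use the test to define two random partitions, and bound their lengths by a moment computation. Moments of shifted symmetric functions are used in a similar way in quantum spectrum testing~\cite{OW}.

Let $Q$ be the test, scaled so that $\|Q\|=1$. For a $t$-set $S\subseteq[N]$, Fact~\ref{fact}(i) gives an orthogonal decomposition
\[ Q=\sum_{\lambda,\mu}Q^S_{\lambda\mu},\qquad Q^S_{\lambda\mu}\in\cH_\lambda(X_S)\otimes\cH_\mu(Y_S)\otimes\CC[X_{[N]\setminus S},Y_{[N]\setminus S}]. \]
Choose $S$ uniformly at random, and then choose $(\lambda,\mu)$ with probability $\|Q^S_{\lambda\mu}\|^2$.

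\paragraph{The two lengths add up to at least $t$.}
If $d+d'<t$, then $Q$ vanishes on the variety where $\rank X_S\le d$ and $\rank Y_S\le d'$. The ideal of a product of varieties is generated by the ideals of the factors. By Fact~\ref{fact}(ii), $Q^S_{\lambda\mu}=0$ whenever $\ell(\lambda)\le d$ and $\ell(\mu)\le d'$. Thus with probability one,
\begin{equation}\label{eq:long}
\ell(\lambda)+\ell(\mu)\ge t.
\end{equation}

\paragraph{Moments of the lengths.}
Let $m=\lceil\gamma t/8\rceil\le t$, and let $\Delta_S$ be the Capelli operator of order $m$ for the matrix $X_S$. By Fact~\ref{fact}(iii),
\[ \EE\,e_m^*(\lambda)=\EE_S\langle Q,\Delta_SQ\rangle. \]
The operator $\Delta_S$ is a sum over the $m$-sets $I\subseteq S$ of terms that depend only on $I$. Each $m$-set lies in $S$ with probability $\ff tm/\ff Nm\le(t/N)^m$. Therefore
\[ \EE_S\,\Delta_S=\frac{\ff tm}{\ff Nm}\,\Delta_{[N]}. \]
Now apply Fact~\ref{fact} to the whole matrix $X$. It shows that $\langle Q,\Delta_{[N]}Q\rangle$ is a convex combination of numbers $e_m^*(\nu)$ with $\ell(\nu)\le n_2$ and $|\nu|\le D$. Use the lower bound of Lemma~\ref{lem:estar} for $\lambda$, and the upper bound for $\nu$ with $u=n_2+\gamma N/4$. We obtain
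\begin{equation}\label{eq:moment}
\EE\,\ff{\ell(\lambda)}m\le v^m\exp\Big(\frac{4D}{\gamma N}\Big),\qquad\text{where } v=\frac{tn_2}N+\frac{\gamma t}4.
\end{equation}
The same bound holds for $\mu$, with $v'=tn_3/N+\gamma t/4$ in place of $v$.

\paragraph{Conclusion.}
We have $v+v'\le t-\gamma t/2$. By~\eqref{eq:long}, at least one of the events $\ell(\lambda)\ge v+\gamma t/4$ and $\ell(\mu)\ge v'+\gamma t/4$ always occurs. Say the first has probability at least $1/2$; the other case is identical. Since $m-1<\gamma t/8$ and $v\le t$, on this event
\[ \ff{\ell(\lambda)}m\ge(v+\gamma t/8)^m\ge v^m(1+\gamma/8)^m. \]
Compare with~\eqref{eq:moment} and take logarithms. Using $\ln(1+\gamma/8)\ge\gamma/9$ and $\gamma^2t\ge100$, we get
\[ \frac{4D}{\gamma N}\ge\frac{\gamma^2t}{72}-\ln2\ge\frac{\gamma^2t}{144}. \]
Hence $D\ge\gamma^3Nt/576$. \qed

\subsection{Proof of Lemma~\ref{lem:slice}}

We induct on $D=\deg P$. If $D=0$ then $\tau(P)=0$. Let $D\ge1$ and $w=\lceil D^{1/3}\rceil$. Write $\partial_Z$ for the derivative in the direction of a tensor $Z$. We claim that $\partial_Z^wP\ne0$ for some slice term $Z$.

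Suppose not. The forms of degree $D$ that are killed by $\partial_Z^w$ for all slice terms $Z$ make up a module for $\GL_{n_1}\times\GL_{n_2}\times\GL_{n_3}$. It contains the top-degree part of $P$, so it has an irreducible submodule, labeled by three partitions $\lambda,\mu,\nu$ of $D$. This submodule contains a weight vector that is homogeneous of degree $\lambda_1$ in the entries of one slice in the first mode. All derivatives of order $w$ along that slice kill it, so $\lambda_1\le w-1$. In the same way $\mu_1,\nu_1\le w-1$.

On the other hand $D\le\lambda_1\mu_1\nu_1$, by a standard argument (compare~\cite{BI}). By Schur--Weyl duality, the $S_D$-module $[\lambda]\otimes[\mu]\otimes[\nu]$ contains the trivial representation. Transposing a partition twists its module by the sign, so $[\lambda']\otimes[\mu']\otimes[\nu']$ contains the sign representation. By Schur--Weyl duality again, the nonzero module
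\[ S_{\lambda'}\CC^{\lambda_1}\otimes S_{\mu'}\CC^{\mu_1}\otimes S_{\nu'}\CC^{\nu_1} \]
occurs in $\bigwedge^D(\CC^{\lambda_1}\otimes\CC^{\mu_1}\otimes\CC^{\nu_1})$. Thus $D\le\lambda_1\mu_1\nu_1\le(w-1)^3<D$. This contradiction proves the claim.

Take such a $Z$ and let $P'=\partial_Z^wP$, which has degree at most $D-w$. If $P'(T)\ne0$, then $P(T+\eta Z)\ne0$ for some $\eta$. Hence
\[ \tau(P)\le\tau(P')+1\le\tfrac32(D-w)^{2/3}+1\le\tfrac32D^{2/3}-wD^{-1/3}+1\le\tfrac32D^{2/3}, \]
where the third inequality is concavity of $x^{2/3}$. \qed

\subsection{Proof of Theorem~\ref{thm:deg}}

Let $P$ be an equation for rank $r$, with $D=\deg P$ and $\tau=\tau(P)$. Take $N$ and $\gamma$ as in~\eqref{eq:param}, and let $t=\lfloor\epsilon r/(4\tau)\rfloor$. Then $t\le N$ and $N+t\tau\le r$.

Suppose first that $t\ge100/\gamma^2$. Theorem~\ref{thm:red} gives a $t$-test of degree at most $D$ in each of $X$ and $Y$. Since $t\ge\epsilon r/(8\tau)$, Theorem~\ref{thm:test} gives
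\[ D\ge\frac{\gamma^3Nt}{576}\ge\frac{\epsilon^4r^2}{165888\,\tau}. \]
If instead $t<100/\gamma^2=900/\epsilon^2$, then $r/\tau<3604/\epsilon^3$, and so $D>r>\epsilon^3r^2/(3604\,\tau)$. In both cases
\[ D\cdot\tau\ \ge\ \frac{\epsilon^4r^2}{2\cdot10^5}. \]
With $\tau\le n_1$ this gives $D=\Omega(\epsilon^4r^2/n_1)$. With Lemma~\ref{lem:slice} it gives $D^{5/3}\ge\epsilon^4r^2/(3\cdot10^5)$, and hence $D=\Omega(\epsilon^{12/5}r^{6/5})$. \qed

\section{Proofs for Time Lower Bounds}

A polynomial computed by an arithmetic circuit with $s$ gates has degree at most $2^s$. The absolute values of its coefficients sum to at most $2^{2^s}$. Both bounds follow by induction on $s$.

\subsection{Proof of Theorem~\ref{thm:lsn}}\label{sec:pf-lsn}

A test takes two matrices with a common hidden set, while subspace detection provides only one matrix. We bridge this with Galois conjugates. They share the hidden set, and to a polynomial of small degree relative to the field they look independent.

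Write $\tau=\tau(P)$. Since $P$ involves more than $r$ variables, $r<2s$. We take $C$ large in terms of $\epsilon$.

\paragraph{Parameters.}
Take $N$ and $\gamma$ as in~\eqref{eq:param}, and set
\[ n=\lfloor\gamma N/4\rfloor,\qquad m_2=\lceil n_2/n\rceil,\qquad m_3=\lceil n_3/n\rceil,\qquad m=m_2+m_3. \]
Since $r\ge C$, we have $n\ge\gamma N/8$. Also
\[ (m+1)n\le n_2+n_3+3n\le(1-\gamma/4)N, \]
so $m+1\le8/\gamma$. Let
\[ d=\Big\lfloor\frac{n}{(m+1)\tau}\Big\rfloor,\qquad t=md+1. \]
Then $d\ge\lfloor\gamma^2N/(64\tau)\rfloor\ge r/(C\tau)\ge1$, and so $t\le(m+1)d$. It follows that $t/N\le(1-\gamma/4)\,d/n$, which is the required bound because $\gamma/4=\epsilon/12$. It also follows that $t\tau\le n\le\epsilon r/4$, so $N+t\tau\le r$.

\paragraph{The field.}
Substitute into $P$ a sum of $\tau$ slice terms with variable entries, choosing their modes so that the result $\tilde P$ is nonzero. The integer polynomial $\tilde P$ has a circuit with $s'$ gates, where $s\le s'=O(s^2)$. A fixed nonzero coefficient of $\tilde P$ has at most $2^{s'}$ prime divisors. Put $h=s'+N+3$. By Chebyshev's estimate, some prime $q\in[2^h,2^{2h}]$ does not divide this coefficient.

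The identity saying that $P$ vanishes on~\eqref{eq:decomp} holds over the integers. So the reduction $\bar P$ of $P$ modulo $q$ is an equation for rank $r$ over $\overline{\FF}_q$, with $\tau(\bar P)\le\tau$. Since $q>3\cdot2^s$, Theorem~\ref{thm:red} gives a $t$-test $Q$ of the form~\eqref{eq:Q} with constants in $\FF_q$. Let $\KK=\FF_{q^m}$.

\paragraph{The distinguisher.}
On input $Z\in\KK^{n\times N}$, let $Z^{(j)}$ be the entrywise $q^j$th power of $Z$, for $0\le j<m$. Stack $Z^{(0)},\dots,Z^{(m_2-1)}$ and let $X$ be the first $n_2$ rows. Stack the other $m_3$ matrices and let $Y$ be the first $n_3$ rows. Accept if $Q(X,Y)=0$. This takes $\mathrm{poly}(s/\epsilon)$ operations in a field whose elements have $\mathrm{poly}(s/\epsilon)$ bits. So it is computed by a Boolean circuit of size at most $s^C$.

Suppose $Z$ is planted, with inlier set $S$. Field automorphisms preserve rank, so $\rank Z^{(j)}_S\le d$ for every $j$. Then $\rank X_S+\rank Y_S\le md<t$, and the circuit accepts.

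Suppose $Z$ is uniform. Fix a basis $\omega_1,\dots,\omega_m$ of $\KK$ over $\FF_q$. Write each entry of $Z$ as $\sum_i\zeta_i\omega_i$, where all the coordinates $\zeta_i$ are independent and uniform in $\FF_q$. The conjugates of this entry are $\sum_i\zeta_i\omega_i^{q^j}$, and the matrix $(\omega_i^{q^j})_{i,j}$ is invertible. So the entries of $X$ and $Y$ are linearly independent linear forms over $\KK$ in the coordinates. Thus $Q(X,Y)$ is a nonzero polynomial of degree at most $2^{s+1}$ in the coordinates. By the Schwartz--Zippel lemma, the circuit accepts with probability at most $2^{s+1}/q\le1/2$. \qed

\subsection{Proof of Lemma~\ref{lem:alg}}\label{sec:pf-alg}

If the algorithm decomposes, first extend each leaf so that it computes every entry of
\[ T-\sum_{\chi(\xi)=0}a(\xi)\otimes b(\xi)\otimes c(\xi) \]
and tests it against zero. By Newton's identities this takes $r^{O(1)}$ steps. In either case let $s'\le(rs)^{O(1)}$ be the depth of the resulting tree.

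Represent each value in the tree as a formal quotient of integer polynomials in $(T,y)$, using the usual rules for fractions. Every numerator and denominator then has an arithmetic circuit with $O(s')$ gates. The tree is finite. So we can choose real components, with sum $T_0$, and auxiliary inputs $y_0$ with two properties. First, the algorithm is correct on $(T_0,y_0)$. Second, each of these polynomials that vanishes at $(T_0,y_0)$ vanishes for all sums of $r$ terms and all $y$. Follow the path taken by $(T_0,y_0)$. No division by zero occurs on it, so all its denominators are nonzero at $(T_0,y_0)$.

We claim that some value tested on this path has a numerator $f$ that is a nonzero polynomial but vanishes at $(T_0,y_0)$. Otherwise all inputs in a neighborhood of $(T_0,y_0)$ take the same path. For rank detection this is impossible, since the neighborhood contains generic sums of $r+1$ terms with generic $y$. For decomposition it would mean that all tensors in an open subset of $\RR^{n_1\times n_2\times n_3}$ have complex rank at most $r$, contrary to $D(r)<\infty$.

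By the choice of $(T_0,y_0)$, the polynomial $f$ vanishes for all $T$ of rank at most $r$ and all $y$. It has degree $2^{O(s')}$ and involves $O(s')$ auxiliary inputs. So we can replace these inputs by integers with $O(s')$ bits while keeping $f$ nonzero. The result is an equation for rank $r$ with a circuit of $O(s'^2)$ gates. \qed

\appendix

\section{Upper Bounds on the Degree}\label{app:upper}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
(a) Let $p=\lfloor qn_3/(n_2+n_3)\rfloor$ and $k=\binom{q-1}p$. The Koszul--Young flattening $M(T;p,q)$ is linear in $T$ and has rank at most $k\cdot\rank T$. By the rank detection theorem of~\cite{KMW}, it has rank exactly $r'k$ on a generic sum of $r'$ terms whenever
\[ r'\le(n_2+n_3)\Big(1-\frac{1+n_3/n_2}q\Big)-q. \]
Taking $r'=r+1$, we see that some minor of order $rk+1\le2^qr$ is an equation for rank $r$.

(b) We count dimensions as in~\cite{KV}, keeping track of the three groups of components. Let $D=\lceil200\max\{r^{3/2},r^2/n_1\}\rceil$. The hypothesis on $r$ gives $D\le rn_2$. Substituting~\eqref{eq:decomp} maps forms of degree $D$ in $T$ linearly to polynomials that are homogeneous of degree $D$ in each group. Put $H(m)=\binom{m+D-1}D$, so that
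\[ (m/D)^D\le H(m)\le\big(e(1+m/D)\big)^D. \]
The source has dimension $H(n_1n_2n_3)$ and the target has dimension $H(rn_1)H(rn_2)H(rn_3)$. Now
\begin{align*}
\left(\frac{H(rn_1)H(rn_2)H(rn_3)}{H(n_1n_2n_3)}\right)^{1/D}
&\le e\Big(1+\frac{rn_1}D\Big)\cdot\frac{2ern_2}D\cdot\frac{2ern_3}D\cdot\frac D{n_1n_2n_3}\\
&=4e^3\Big(\frac{r^2}{n_1D}+\frac{r^3}{D^2}\Big)<1.
\end{align*}
So the map has a nonzero kernel.
\end{proof}

\end{document}
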